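# A short proof of the Willmore-type inequality for Lagrangian surfaces in $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xie and Zhao proved that the Clifford torus is the unique minimizer of the Montiel–Urbano functional among closed orientable Lagrangian surfaces of positive genus in $\mathbb{CP}^2$. Most of their proof is devoted to a sharp integral inequality for pairs of symmetric $3\times3$ matrices. We prove that inequality in two short steps: a count of the real points common to two conics, and one use of the convexity of a support function. This gives a short proof of the full theorem, including the equality case.

## 1. Introduction

Give $\mathbb{CP}^2$ the Fubini–Study metric of holomorphic sectional curvature $4$, with complex structure $J$ and Kähler form $\omega$. Let $F:\Sigma\to\mathbb{CP}^2$ be a Lagrangian immersion of a closed connected surface, with mean curvature vector $H=\frac12\operatorname{tr}\mathrm{II}$. Its Willmore energy and Montiel–Urbano energy are

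$$\mathcal W(F)=\int_\Sigma(1+|H|^2)\,dA,\qquad \mathcal W^-(F)=\int_\Sigma(2+|H|^2)\,dA .$$

The Clifford torus $T_{\rm Cl}=\{[z]:|z_1|=|z_2|=|z_3|\}$ is minimal and Lagrangian, and has area $4\pi^2/(3\sqrt3)$.

**Theorem 1** (Wang–Xie–Zhao [WXZ]). *If $\Sigma$ is orientable of genus $g\ge1$, then*

$$\mathcal W^-(F)\ge\frac{8\pi^2}{3\sqrt3},\qquad \mathcal W(F)\ge\frac{4\pi^2}{3\sqrt3}.$$

*Equality holds in either inequality if and only if $F$ is an embedding whose image is congruent to $T_{\rm Cl}$.*

### Previous work

Montiel and Urbano [MU] conjectured the first inequality for tori. It was verified for special families in [MMZ, K]. Lee and Yeon [LY] have since solved the analogous problem in $\mathbb C^2$ by a different method. To my knowledge, the only previous proof of Theorem 1 is that of [WXZ]. It applies the Chern–Lashof inequality to the Hopf lift of $\Sigma$, which reduces the theorem to the following statement. Matrices carry the inner product $\langle P,Q\rangle=\operatorname{tr}(PQ)$.

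**Proposition 2** ([WXZ]). *For real symmetric traceless $3\times3$ matrices $P,Q$,*

$$D(P,Q):=\int_{S^2}\bigl|\det[x,Px,Qx]\bigr|\,dS\ \le\ \sqrt3\,\sqrt{|P|^2|Q|^2-\langle P,Q\rangle^2}.$$

*If equality holds, then $PQ=QP$.*

This proposition is the hard part of [WXZ], and is proved there in two stages.

1. The integral $D$ is interpreted as the area of a quadratic map and expressed through the eigenvalues of $\cos\theta\,P+\sin\theta\,Q$. This uses Stokes' theorem for generic pairs, an analysis of the smoothness and orientation of the critical curve, a density argument, and a continuity argument.
2. The resulting functional is maximized over a four-parameter family of trigonometric polynomials. This uses its first and second variations, explicit estimates of rational functions, a limit at the boundary of the family, and a monotonicity argument.

### What is new

The contribution of this paper is a new proof of Proposition 2. Lemma 3 replaces the first stage by a count of intersection points of conics, which needs no genericity assumption on the pair. The main observation is that the resulting bound is the *mixed area of a planar convex set and its reflection*. Lemma 4 uses this to replace the whole second stage by the fact that one explicit convex function lies below its chord.

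The Hopf lift and the quadratic map are ideas of [WXZ], but no result of that paper is assumed. Besides textbook facts, we quote two earlier results, both also used in [WXZ].

* **Montiel–Urbano** [MU]. If a Lagrangian immersion $F$ of a closed surface has a point with $\mu$ preimages, then $\mathcal W^-(F)\ge4\pi\mu$.
* **Chern–Lashof** [CL]. For a closed immersed manifold $M^3$ in $\mathbb R^6$ with shape operators $A_\nu$, the integral of $|\det A_\nu|$ over the unit normal bundle is at least $\operatorname{Vol}(S^5)\sum_k b_k(M)=\pi^3\sum_k b_k(M)$.

## 2. Proof of Proposition 2

Write $n_\theta=(\cos\theta,\sin\theta)$. For Lipschitz $2\pi$-periodic functions define the symmetric bilinear form

$$B(f,g)=\frac12\int_0^{2\pi}(fg-f'g')\,d\theta .$$

If $h(\theta)=\max_{y\in L}y\cdot n_\theta$ is the support function of a compact convex set $L\subset\mathbb R^2$, then

$$B(h,h)=\operatorname{area}(L),\qquad\text{and}\qquad B(h,f)\le B(h,g)\ \text{ whenever } f\le g. \tag{1}$$

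These facts are classical [S]. If $\partial L$ is smooth and positively curved, they hold because $B(h,f)=\frac12\int f\,(h+h'')\,d\theta$ and $(h+h'')\,d\theta$ is arc length on $\partial L$. The general case follows by mollifying $h$ and adding a small constant.

Proposition 2 is trivial if $P,Q$ are linearly dependent. A change of basis of their span multiplies both sides by the absolute value of its determinant, and does not affect commutativity. So we assume that $P,Q$ are orthonormal. Then

$$C_\theta=\cos\theta\,P+\sin\theta\,Q$$

satisfies $|C_\theta|=|C_\theta'|=1$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ are Lipschitz functions of $\theta$ with sum zero, and $\lambda_2(\theta+\pi)=-\lambda_2(\theta)$. Define

$$q:\mathbb{RP}^2=S^2/\{\pm1\}\to\mathbb R^2,\qquad q(x)=(x^TPx,\ x^TQx),$$

and let $\Omega$ be the convex hull of its image. Since $q(x)\cdot n_\theta=x^TC_\theta x$, the support functions of $\Omega$ and $-\Omega$ are $\lambda_1$ and $-\lambda_3$. The quantity $B(\lambda_1,-\lambda_3)$ is the mixed area of these two sets. Proposition 2 follows from the next two lemmas.

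**Lemma 3.** $D(P,Q)\le B(\lambda_1,-\lambda_3)$.

*Proof.* For $y\in\mathbb R^2$ put

$$N(y)=\#\,q^{-1}(y),\qquad m(y)=\#\{\theta\in[0,\pi):\ y\cdot n_\theta=\lambda_2(\theta)\}.$$

The Jacobian of $q$ is $4|\det[x,Px,Qx]|$, so the area formula gives $\int N\,dy=2D(P,Q)$. We claim that at every regular value $y$ of $q$, and hence almost everywhere,

$$N(y)\le 2\cdot\mathbf 1_\Omega(y)+m(y)-1. \tag{2}$$

The function $y\cdot n_\theta-\lambda_2(\theta)$ changes sign under $\theta\mapsto\theta+\pi$, so $m(y)\ge1$. This proves (2) when $N(y)\le2$. The number $N(y)$ is finite. It is also even, because $q$ is not onto and so has degree zero mod $2$. It remains to treat $N(y)\ge4$.

The fibre $q^{-1}(y)$ is the common zero set of the linearly independent quadratic forms $P-y_1I$ and $Q-y_2I$. No three of its points are collinear, since otherwise it would contain a whole line. So in suitable linear coordinates $\xi$, four of its points are $[1:\pm1:\pm1]$. The quadratic forms vanishing at these four points are exactly

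$$a_1\xi_1^2+a_2\xi_2^2+a_3\xi_3^2,\qquad a_1+a_2+a_3=0.$$

This space is two-dimensional, so our two forms span it. Its members have no further common zero, so $N(y)=4$.

The space contains the three pairwise non-proportional forms $\xi_i^2-\xi_j^2$, $i<j$. Each is a nonzero multiple of $C_\theta-(y\cdot n_\theta)I$ for some $\theta\in[0,\pi)$. Each has signature $(+,0,-)$, which forces $y\cdot n_\theta=\lambda_2(\theta)$. Thus $m(y)\ge3$, and (2) is proved.

To integrate $m$, note that $m(y)$ is the number of preimages of $y$ under the locally Lipschitz map

$$[0,\pi)\times\mathbb R\ni(\theta,s)\longmapsto\lambda_2(\theta)\,n_\theta+s\,n_\theta',$$

whose Jacobian is $|s-\lambda_2'(\theta)|$. For large $R$, the area formula gives

$$\int_{|y|\le R}m\,dy=\int_0^\pi\!\!\int_{s^2\le R^2-\lambda_2^2}|s-\lambda_2'|\,ds\,d\theta=\int_0^\pi\bigl(R^2-\lambda_2^2+(\lambda_2')^2\bigr)\,d\theta=\pi R^2-B(\lambda_2,\lambda_2).$$

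Now integrate (2) over this disc. By (1), $\operatorname{area}(\Omega)=B(\lambda_1,\lambda_1)=B(\lambda_3,\lambda_3)$. Since $\lambda_2=-\lambda_1-\lambda_3$, we obtain

$$2D(P,Q)\le B(\lambda_1,\lambda_1)+B(\lambda_3,\lambda_3)-B(\lambda_2,\lambda_2)=2B(\lambda_1,-\lambda_3).\qquad\square$$

**Lemma 4.** $B(\lambda_1,-\lambda_3)\le\sqrt3$, *and equality implies $PQ=QP$.*

*Proof.* Put $u=\max(\lambda_1,-\lambda_3)$ and $v=\min(\lambda_1,-\lambda_3)$. Then $uv=-\lambda_1\lambda_3$, and $u'v'=-\lambda_1'\lambda_3'$ almost everywhere, so $B(\lambda_1,-\lambda_3)=B(u,v)$. The function $u$ is again a support function, namely that of the convex hull of $\Omega\cup(-\Omega)$.

Since $\sum\lambda_j=0$ and $\sum\lambda_j^2=1$, the eigenvalues of $C_\theta$ are, up to order and a common sign,

$$\sqrt{2/3}\,\cos(\delta+2\pi k/3),\qquad k=0,1,2, \tag{3}$$

with $\delta=\delta(\theta)\in[0,\pi/6]$. Thus

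$$u=\sqrt{2/3}\,\cos\delta,\qquad v=\sqrt{2/3}\,\cos(\pi/3-\delta).$$

As $u=\max_{|x|=1}|x^TC_\theta x|$, the number $\cos\delta$ is the largest inner product of $C_\theta$ with the unit matrices $\pm\sqrt{3/2}\,(xx^T-I/3)$. So $\delta$ is the spherical distance from the unit-speed curve $C_\theta$ to a fixed set. In particular, $\delta$ is Lipschitz and $|\delta'|\le1$.

The function $2\sin t\cos(\pi/3-t)=\sin(\pi/3)+\sin(2t-\pi/3)$ is convex on $[0,\pi/6]$, so it lies below its chord $3\sqrt3\,t/\pi$. Hence

$$\cos(\pi/3-\delta)\le\frac{3\sqrt3}{2\pi}\,\frac{\delta}{\sin\delta},$$

where $\delta/\sin\delta$ is extended smoothly to $\delta=0$. Since $\cos\delta$ is a support function, (1) gives

$$B(u,v)\le\frac{\sqrt3}{\pi}\,B\Bigl(\cos\delta,\frac{\delta}{\sin\delta}\Bigr)=\frac{\sqrt3}{2\pi}\int_0^{2\pi}\Bigl(\delta\cot\delta+(1-\delta\cot\delta)(\delta')^2\Bigr)d\theta\le\sqrt3 .$$

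The last step uses only $\delta\cot\delta\le1$ and $|\delta'|\le1$.

Suppose that equality holds. Then $|\delta'|=1$ almost everywhere on the open set $\{\delta>0\}$. This set is nonempty, since $\delta=\pi/6$ at a zero of $\lambda_2$. Choose a point of it where $|\delta'|=1$. This point is not a maximum of $\delta$, so $0<\delta<\pi/6$ there. Nearby, the eigenvalues are simple and the common sign in (3) is constant. Differentiating (3) gives

$$\sum_j(\lambda_j')^2=(\delta')^2=1=|C_\theta'|^2 .$$

The $\lambda_j'$ are the diagonal entries of $C_\theta'$ in an orthonormal eigenbasis of $C_\theta$. So $C_\theta'$ is diagonal in that basis, and $[P,Q]=[C_\theta,C_\theta']=0$. $\square$

## 3. Proof of Theorem 1

We have $2\mathcal W\ge\mathcal W^-$, and $T_{\rm Cl}$ attains both bounds. So it suffices to prove the bound for $\mathcal W^-$ and to show that only the Clifford torus attains it.

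### Reduction to embedded tori

If $F$ is not an embedding, the Montiel–Urbano inequality gives $\mathcal W^-(F)\ge8\pi>8\pi^2/(3\sqrt3)$. So let $F$ be an embedding. Since $J$ identifies its tangent and normal bundles, its self-intersection number is $\pm\chi(\Sigma)$. Since $F^*\omega=0$, its class in $H_2(\mathbb{CP}^2;\mathbb Z)\cong\mathbb Z$ vanishes. Hence $\chi(\Sigma)=0$, and $\Sigma$ is a torus.

### The Hopf lift

Let

$$M=\{(p,z)\in\Sigma\times S^5:\ [z]=F(p)\},$$

immersed in $\mathbb C^3$ by $(p,z)\mapsto z$. The Hopf fibration is a Riemannian submersion with fibres of length $2\pi$, and its curvature is a multiple of $\omega$. So the circle bundle $M\to\Sigma$ is flat, and $M$ is locally the Riemannian product $\mathbb R\times\Sigma$. The Euler class is torsion in $H^2(\Sigma;\mathbb Z)\cong\mathbb Z$, so it vanishes. Thus $M$ is a $3$-torus and $\sum_kb_k(M)=8$.

Let $E_0=iz$, and let $E_1,E_2$ be the horizontal lifts of an orthonormal frame $e_1,e_2$ of $\Sigma$. Because $F$ is Lagrangian, $E_0,E_1,E_2$ is a unitary basis of $\mathbb C^3$. So $iE_0,iE_1,iE_2$ is an orthonormal normal frame of $M$. The corresponding shape operators are

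$$A_c=(T_{abc})_{0\le a,b\le2},\qquad T_{abc}=\langle\partial_{E_a}E_b,\ iE_c\rangle .$$

The tensor $T$ is symmetric in $a,b$. Differentiating $\langle E_b,iE_c\rangle=0$ shows that it is also symmetric in $b,c$. Since $\partial_{E_a}E_0=iE_a$, we have $A_0=I$. For $j,k,l\in\{1,2\}$ we have $T_{jkl}=\langle\mathrm{II}(e_j,e_k),Je_l\rangle$, so $\operatorname{tr}A_l=2\langle H,Je_l\rangle$.

The scalar curvature of $M$ is $2K$, where $K$ is the Gauss curvature of $\Sigma$. Let $P,Q$ be the traceless parts of $A_1,A_2$. The Gauss equation gives

$$2K=\sum_{c=0}^2\bigl((\operatorname{tr}A_c)^2-|A_c|^2\bigr)=6+\tfrac83|H|^2-|P|^2-|Q|^2 .$$

By Proposition 2, therefore,

$$D(P,Q)\le\tfrac{\sqrt3}{2}\bigl(|P|^2+|Q|^2\bigr)=\sqrt3\,\bigl(3-K+\tfrac43|H|^2\bigr). \tag{4}$$

For $x\in S^2$, the shape operator in the normal direction $\sum x_c\,iE_c$ is $\sum x_cA_c$. By the symmetry of $T$, its columns are $x,A_1x,A_2x$. Its determinant is therefore $\det[x,Px,Qx]$. The Chern–Lashof inequality now reads

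$$2\pi\int_\Sigma D(P,Q)\,dA\ge8\pi^3 .$$

Combining this with (4) and $\int_\Sigma K\,dA=0$, we get $\int_\Sigma(1+\frac49|H|^2)\,dA\ge4\pi^2/(3\sqrt3)$. Equivalently,

$$\mathcal W^-(F)\ \ge\ \frac{8\pi^2}{3\sqrt3}+\frac19\int_\Sigma|H|^2\,dA . \tag{5}$$

### The equality case

Suppose that $\mathcal W^-(F)=8\pi^2/(3\sqrt3)$. Then $H=0$ by (5), and by continuity equality holds in (4) everywhere. So $A_1=P$ and $A_2=Q$ commute, and the Gauss equation gives

$$K=\sum_c\bigl(T_{11c}T_{22c}-T_{12c}^2\bigr)=[A_1,A_2]_{12}=0 .$$

Thus $\Sigma$ is a flat minimal Lagrangian torus. The classification of these is classical (see [LOY]), and we include the short argument.

Write $\Sigma=\mathbb R^2/\Lambda$ with Euclidean coordinates $s_1,s_2$, and take $e_j=\partial_j$. Along a horizontal lift $f:\mathbb R^2\to S^5$ of $F$, let $U$ be the unitary matrix with columns $E_0=if$, $E_1$, $E_2$. This frame is parallel on $M$, so $\partial_jU=iUA_j$.

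Equality of mixed partial derivatives gives $\partial_1A_2=\partial_2A_1$. Since $T_{122}=-T_{111}$, the function $T_{111}-iT_{112}$ is therefore holomorphic on $\Sigma$, hence constant. As also $T_{222}=-T_{112}$, the matrices $A_1,A_2$ are constant, and

$$U=U(0)\exp(is_1A_1+is_2A_2).$$

Diagonalize $A_1,A_2$ in a common real orthonormal basis, with diagonals $\alpha,\beta\in\mathbb R^3$. Let $r$ be the coordinate vector of $(1,0,0)^T$ in that basis. Up to a unitary transformation,

$$f(s_1,s_2)=\bigl(r_k\,e^{i(\alpha_ks_1+\beta_ks_2)}\bigr)_{k=1,2,3}.$$

The matrices $A_1,A_2$ are traceless, and they are linearly independent because $T_{0jl}=\delta_{jl}$. So $\alpha,\beta$ span $(1,1,1)^\perp$. The identities $T_{001}=T_{002}=0$ say that $(r_1^2,r_2^2,r_3^2)$ is orthogonal to $\alpha$ and $\beta$. Hence $r_1^2=r_2^2=r_3^2$.

So, after a unitary transformation, $F$ embeds the closed surface $\Sigma$ into the connected surface $T_{\rm Cl}$, and therefore onto it. This proves Theorem 1. $\square$
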